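\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mainlemma}{Main Lemma}

\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\ALG}{\mathit{ALG}}
\newcommand{\eps}{\varepsilon}

\title{A Short Analysis of Scheduling in the Random-Order Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online makespan minimization, jobs are placed one at a time on $m$ identical machines, and the cost is the largest machine load. Albers and Janke gave a deterministic algorithm for the case that the jobs arrive in random order and their number is unknown. They proved that its competitive ratio is $1.8478$ with high probability as $m\to\infty$.

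We give a short, self-contained proof of their theorem, for the same algorithm. Its probabilistic part rests on Chebyshev's inequality. Its deterministic part singles out one job and shows that the algorithm could not have placed it as it did. The proof works whenever the algorithm's parameter $c$ lies in $[(1+\sqrt7)/2,\,2)$. It therefore also lowers the ratio from $1.8478$ to $1.8229$.
\end{abstract}

\section{Introduction}

Jobs $\CJ=J_1,\ldots,J_n$ with positive sizes $p_1,\ldots,p_n$ are to be distributed over $m$ identical machines. The \emph{load} of a machine is the total size of its jobs, and the \emph{makespan} is the largest load. An online algorithm must place each job for good before it sees the next one, and it does not know $n$. Its makespan is compared with the smallest possible makespan $\OPT(\CJ)$. In the \emph{random-order model} an adversary picks the jobs, but their order is uniformly random.

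\smallskip

{\bf Previous work:}
For adversarial orders, Graham~\cite{G} proved the ratio $2-1/m$ for \emph{Greedy}, which always uses a least loaded machine. Algorithms that deliberately keep the loads unbalanced do better~\cite{BFKV,KPT,A}, and the best ratio known for large $m$ is $1.9201$~\cite{FW}. Rudin's lower bound of $1.88$~\cite{R} was recently raised to $1.887$ by Xiao and Tan~\cite{XT}.

A random order does not help \emph{Greedy} as $m\to\infty$~\cite{OT}. Albers and Janke~\cite{AJ} designed an algorithm $\ALG$ whose ratio on almost all orders is $1.8478$, and showed that no deterministic algorithm has such a guarantee below $3/2$. Their later ratios of $1.75$ and $1.535$~\cite{AJ2} require $n$ to be known in advance. For unknown $n$ we are aware of neither a better ratio nor a different proof.

The proof in~\cite{AJ} first shows, using a Load Lemma based on geometric rounding, that a random order is \emph{stable} with high probability. It then follows the \emph{filling jobs}, which lift machines over a load threshold, and treats early and late ones separately. Finally, it bounds the $h$-th and the $(m+1)$-st largest job size in terms of each other, for a slowly growing $h$. This step uses two auxiliary functions and a second load threshold.

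\smallskip

{\bf Our contribution:}
We reprove the main theorem of~\cite{AJ} without using any of its lemmas. Two changes shorten the argument.

First, we examine the schedule just before the \emph{last filling job of size at most $\OPT/2$}. Earlier filling jobs need no analysis, and later ones are large by definition.

Second, we count these later jobs only up to the moment when $m-h$ machines have reached the threshold, instead of up to the end of the input. The average load at that moment controls both their number and the $h$-th largest job size. This removes the mutual bounds, the second threshold and all reasoning about the $(m+1)$-st largest job.

The resulting proof has room to spare. It needs only $c(c-1)\ge 3/2$ for a target ratio $c<2$, and it allows $h=o(m)$ in place of $h=o(\sqrt m)$.

The algorithm and the plan of a worst-case analysis on stable orders are due to Albers and Janke. So are the ideas of using the last $h$ filling jobs to find $h$ big jobs, and of showing that large jobs cannot be dense late in a random order. The study of filling jobs comes from the adversarial setting~\cite{A,FW}. Generating the order from independent arrival times is a standard device, see e.g.~\cite{B}.

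\section{Competitiveness with high probability}

For a permutation $\sigma$, let $\CJ^\sigma=J_{\sigma(1)},\ldots,J_{\sigma(n)}$. We write $\CA(\CJ^\sigma)$ for the makespan of an algorithm $\CA$ on this sequence.

\begin{definition}[\cite{AJ}]\label{def:nearly}
A deterministic online algorithm $\CA$ is \emph{nearly $c$-competitive} if it has the following two properties.
\begin{itemize}
\item There is a constant $C$ such that $\CA(\CJ)\le C\cdot\OPT(\CJ)$ for all $\CJ$.
\item For each $\eps>0$ there is an $m(\eps)$ such that, for all $m\ge m(\eps)$ and all $\CJ$, a uniformly random $\sigma$ satisfies $\mathbf P[\CA(\CJ^\sigma)\ge(c+\eps)\OPT(\CJ)]\le\eps$.
\end{itemize}
\end{definition}

For $m\ge m(\eps)$, the expected makespan of such an algorithm is at most $(c+\eps+C\eps)\OPT(\CJ)$. Thus it is also $c$-competitive in expectation as $m\to\infty$.

\section{Description of the algorithm}

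\subsection{What the random order provides}

Here is the idea of the proof, with $\OPT=1$. To exceed the ratio $c$, the algorithm must first raise every machine above load $c-1$. At most $m$ jobs are larger than $1/2$, and a random order spreads them evenly over the processing volume. Suppose that a fraction $1-\varphi$ of the machines is still to be raised, and only by such jobs. Then a fraction $1-\varphi$ of the volume is still to come, so the current average load is at most about $\varphi$. On the other hand, the algorithm keeps its schedule so unbalanced that, whenever a job of size at most $1/2$ raises a machine above $c-1$, the average load is too high for this.

\subsection{Formal definition}

Fix a real number $c$ with $(1+\sqrt7)/2\le c<2$, and positive integers $h=h(m)$ with $h\to\infty$ and $h/m\to0$. Put
\[
\beta=c-1,\qquad u=2c-3,\qquad \alpha=\frac{2\beta}{u},\qquad i=\lceil um\rceil+h,\qquad k=2i-m .
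\]
For all large $m$ we have $1\le k<i<m-h$. For the finitely many other $m$, let the algorithm be \emph{Greedy}.

Number the jobs in order of arrival. After $t$ jobs, let $M_1^t,\ldots,M_m^t$ be the machines, sorted so that their loads satisfy $l_1^t\ge\cdots\ge l_m^t$. Let $L^t$ be the average of all these loads and $L_{i+1}^t$ the average of $l_{i+1}^t,\ldots,l_m^t$. Let $P_j^t$ be the $j$-th largest of $p_1,\ldots,p_t$, or $0$ if $t<j$. We write $L=L^n$, $P_h=P_h^n$ and
\[
O^t=\max\{L^t,\;P_1^t,\;2P_{m+1}^t\}.
\]
The schedule that $J_t$ meets is \emph{steep} if $l_k^{t-1}\ge\alpha L_{i+1}^{t-1}$, and \emph{flat} otherwise. The algorithm $\ALG_c$ places $J_t$ by the first of the following rules that applies.
\begin{enumerate}
\item If the schedule is steep, use $M_m^{t-1}$.
\item If $l_i^{t-1}+p_t\le c\,O^t$, use $M_i^{t-1}$.
\item If $l_{m-h}^{t-1}+p_t\le c\,O^t$, use $M_{m-h}^{t-1}$.
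\item Use $M_m^{t-1}$.
\end{enumerate}

\begin{theorem}\label{thm:main}
For every $c$ with $(1+\sqrt7)/2\le c<2$, the algorithm $\ALG_c$ is nearly $c$-competitive.
\end{theorem}

The algorithm $\ALG$ of~\cite{AJ} is $\ALG_c$ with $h=o(\sqrt m)$ and with $c$ the real root of $4x^3-14x^2+16x-7$. This root lies between $1.84$ and $1.8478$. Hence Theorem~\ref{thm:main} contains the main theorem of~\cite{AJ}. The smallest admissible $c$ gives a better ratio.

\begin{corollary}
For $c=(1+\sqrt7)/2<1.8229$, the algorithm $\ALG_c$ is $c$-competitive in the random-order model as $m\to\infty$, both with high probability and in expectation.
\end{corollary}

\section{Analysis of the algorithm}

\subsection{Basic facts}

Scale the sizes so that $\OPT=1$. Then $L\le1$ and all sizes are at most $1$. Call a job \emph{large} if its size exceeds $1/2$, and \emph{small} otherwise. An optimal schedule has at most one large job per machine, so there are at most $m$ large jobs. It follows that $O^t\le1$ for all $t$.

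\begin{proposition}\label{prop:basic}
If a job raises the load of a machine above $c$, then this machine was a least loaded one. In every order, the makespan of $\ALG_c$ is at most $\max\{c,1+L\}\le2$.
\end{proposition}

\begin{proof}
Rules 2 and 3 produce a load of at most $cO^t\le c$. Rules 1 and 4 add at most $1$ to the smallest load, which is at most $L$.
\end{proof}

Put $\kappa=2u-1$, so that $i/m\to u$ and $k/m\to\kappa$ as $m\to\infty$. Note that $\beta=u/2+1/2$. The range of $c$ gives $c\beta\ge3/2$, $\beta>0.82$, $0.64<u<1$ and $\kappa>0.28$. Therefore
\begin{equation}\label{eq:const}
\alpha>2,\qquad (1+\kappa)\beta>1,\qquad \kappa\alpha>1-u,\qquad uc>1 .
\end{equation}

\subsection{Stable sequences}

If $L<1/2$, then Proposition~\ref{prop:basic} bounds the makespan by $c$ in every order. So from now on let $L\ge1/2$. Then $n\ge m/2\ge h$ for large $m$. Put $\delta=1/\lceil m^{1/4}\rceil$.

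\begin{definition}
A sequence is \emph{stable} if it has the following two properties.
\begin{itemize}
\item[(S1)] For all $0\le s\le t\le n$, at most $\bigl(\frac{L^t-L^s}{L}+12\delta\bigr)m$ of the jobs $J_{s+1},\ldots,J_t$ are large.
\item[(S2)] If $L^t\ge1/2$, then $P_1^t\ge P_h$.
\end{itemize}
\end{definition}

\begin{mainlemma}\label{ml:1}
For large $m$, a random order of the jobs is stable with probability at least $1-2/(\delta^3m)-(2/3)^h$. This bound tends to $1$ as $m\to\infty$.
\end{mainlemma}

\begin{proof}
Generate the order by giving the jobs independent uniform arrival times in $[0,1]$. Let $mV(\tau)$ be the total size of the jobs that arrive by time $\tau$, and let $mN(\tau)$ be the number of large jobs among them. Both $mV(\tau)$ and $mN(\tau)$ are sums of independent $[0,1]$-valued variables and have mean at most $m$, hence variance at most $m$.

Apply Chebyshev's inequality at $\tau=\delta,2\delta,\ldots,1$. Except with probability $2/(\delta^3m)$, both $V$ and $N$ are within $\delta$ of their means at all these points. Since $V$ and $N$ are nondecreasing and $L,N(1)\le1$, we then have
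\[
|V(\tau)-\tau L|\le2\delta\quad\text{and}\quad|N(\tau)-\tau N(1)|\le2\delta\qquad\text{for all }\tau\in[0,1].
\]
For $\tau'\le\tau$ this yields, using $L\ge1/2$,
\[
N(\tau)-N(\tau')\le\tau-\tau'+4\delta\le\frac{V(\tau)-V(\tau')}{L}+12\delta ,
\]
which is (S1). Moreover, $V(1/3)\le1/3+2\delta<1/2$. So (S2) holds provided that one of the $h$ largest jobs arrives by time $1/3$, which fails with probability $(2/3)^h$.
\end{proof}

\subsection{Worst-case analysis of stable sequences}

\begin{mainlemma}\label{ml:2}
For every $\eps>0$ and all sufficiently large $m$, the makespan of $\ALG_c$ on every stable sequence is less than $c+\eps$.
\end{mainlemma}

Fix $\eps>0$ and suppose that the makespan on some stable sequence is at least $c+\eps$. We derive a contradiction for large $m$. We write $y\lesssim z$ if $y\le z+o(1)$ as $m\to\infty$, where the error term may depend on $c$, $h$ and $\eps$ but not on the sequence. All loads are at most $2$, so $h$ machines contribute only $o(1)$ to an average load, and $i/m$ and $k/m$ may be replaced by $u$ and $\kappa$.

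\subsubsection{The last small filling job}

Call a machine \emph{full} if its load is at least $\beta+\eps$. A job is \emph{filling} if it turns a non-full machine into a full one.

Consider a job that brings a machine to load at least $c+\eps$. This job has size at most $1$, so the machine was already full. By Proposition~\ref{prop:basic} it was a least loaded one. Hence all machines were full, and $m$ filling jobs came before this job. The smallest load was at most $1$, so the job itself is large. Since there are at most $m$ large jobs, \emph{some filling job is small}.

Let $X$ be the average load just after the $(m-h)$-th filling job has been placed. Then
\begin{equation}\label{eq:X}
\beta+\eps\lesssim X\le L\le1 .
\end{equation}

\begin{lemma}\label{lem:last}
The last $h$ filling jobs are large, and $P_h\gtrsim\beta X$.
\end{lemma}

\begin{proof}
Let $J_t$ be one of these jobs. At least $m-h$ machines are full when it arrives, so $L_{i+1}^{t-1}\gtrsim\beta$. If the schedule were steep, then \eqref{eq:const} would give $l_k^{t-1}\gtrsim2\beta$ and $L^{t-1}\gtrsim(1+\kappa)\beta>1$, which is impossible. So it is flat. The machines of Rules 2 and 3 are full and $J_t$ is filling, so both rules fail. As $l_{m-h}^{t-1}\le\frac{m}{m-h}L^t$ and $O^t\ge L^t\ge X$, we get
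\[
p_t>cO^t-l_{m-h}^{t-1}\ge\Bigl(c-\frac{m}{m-h}\Bigr)L^t\gtrsim\beta X .
\]
There are $h$ such jobs, and $\beta X\gtrsim\beta^2>1/2$.
\end{proof}

Let $J_T$ be the last small filling job. The rest of the proof concerns the schedule just before $J_T$ is placed, and we drop the superscript $T-1$ from $M_q$, $l_q$ and $L_{i+1}$. Let $A=L^{T-1}$ be the average load of this schedule, let $j$ be its number of full machines, and put $\varphi=j/m$. By Lemma~\ref{lem:last} we have $j<m-h$.

\begin{lemma}\label{lem:count}
We have $A\lesssim\varphi X$. In particular, $A\lesssim\varphi$.
\end{lemma}

\begin{proof}
The job $J_T$ is filling job number $j+1$, so those with numbers $j+2,\ldots,m-h$ are large. Apply (S1) to the interval that starts with $J_T$ and ends with the $(m-h)$-th filling job. Since $A\le X\le L$, this gives
\[
1-\varphi\lesssim\frac{X-A}{L}\le1-\frac AX .
\]
Now multiply by $X\le1$.
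\end{proof}

\subsubsection{Ruling out the placements of this job}

Let $M_r$ be the machine that receives $J_T$. It is not full, so $j<r$. A small job makes it full, so $l_r\ge\beta+\eps-1/2=u/2+\eps$. Thus
\begin{equation}\label{eq:profile}
l_q\ge\frac u2+\eps\quad\text{for }q\le r,\qquad\qquad l_q\ge\frac u2+\eps+\frac12\quad\text{for }q\le j .
\end{equation}

\begin{lemma}\label{lem:rule2}
The job $J_T$ is not placed by Rule 2.
\end{lemma}

\begin{proof}
Otherwise the schedule is flat and $j<r=i$. Summing the loads with the help of \eqref{eq:profile} gives $A\gtrsim u(u/2+\eps)+\varphi/2+(1-u)L_{i+1}$. Since $A\lesssim\varphi$, we obtain
\begin{equation}\label{eq:rule2}
\varphi\gtrsim u^2+2u\eps+2(1-u)L_{i+1}.
\end{equation}
In particular $\varphi\gtrsim u^2=\kappa+(1-u)^2$, so $j\ge k$ and $M_k$ is full. Flatness now gives $L_{i+1}>\beta/\alpha=u/2$. Then \eqref{eq:rule2} yields $\varphi\gtrsim u+2u\eps$, which contradicts $j<i$.
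\end{proof}

Hence $r\ge m-h$. Summing \eqref{eq:profile} now gives $\varphi\gtrsim A\gtrsim u/2+\eps+\varphi/2$, and so
\begin{equation}\label{eq:phi}
\varphi\gtrsim u+2\eps .
\end{equation}
In particular $j>i>k$. For $q\in\{k,i\}$ we sum the loads once more. We count $l_q$ for each of the first $q$ machines, $\beta$ for the other full ones, and $u/2$ for the remaining ones up to $M_{m-h}$. This gives
\begin{equation}\label{eq:excess}
A\gtrsim\frac{u+\varphi}{2}+\frac qm\,(l_q-\beta),\qquad\text{where } l_q\ge\beta .
\end{equation}

\begin{lemma}\label{lem:rule1}
The job $J_T$ is not placed by Rule 1.
\end{lemma}

\begin{proof}
Summing \eqref{eq:profile} over the machines $M_{i+1},\ldots,M_{m-h}$ gives $L_{i+1}\gtrsim\frac u2+\frac{\varphi-u}{2(1-u)}$. If the schedule is steep, then $l_k\ge\alpha L_{i+1}\gtrsim\beta+\frac{\alpha(\varphi-u)}{2(1-u)}$. By \eqref{eq:excess} with $q=k$,
\[
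\varphi\gtrsim A\gtrsim\frac{u+\varphi}{2}+\frac{\kappa\alpha}{1-u}\cdot\frac{\varphi-u}{2},
\qquad\text{that is,}\qquad
\Bigl(\frac{\kappa\alpha}{1-u}-1\Bigr)(\varphi-u)\lesssim0 .
\]
This contradicts \eqref{eq:const} and \eqref{eq:phi}.
\end{proof}

\subsubsection{Completing the proof}

\begin{proof}[Proof of Main Lemma~\ref{ml:2}]
By Lemmas~\ref{lem:rule2} and~\ref{lem:rule1}, Rule 2 was tried and failed for the small job $J_T$. Hence $l_i>cO^T-1/2$, and \eqref{eq:excess} with $q=i$ gives
\begin{equation}\label{eq:flat}
uc\,O^T-A+\frac\varphi2\lesssim u\beta .
\end{equation}
By \eqref{eq:excess} and \eqref{eq:phi} we also have $L^T\ge A\gtrsim u>1/2$. So (S2) applies, and with Lemma~\ref{lem:last} and \eqref{eq:X} it yields
\[
O^T\ge P_h\gtrsim\beta X\gtrsim\beta(\beta+\eps).
\]
Put $\mu=\min\{1,\varphi/\beta\}$. We have $A\le O^T$, and Lemma~\ref{lem:count} gives $A\lesssim\varphi X\lesssim\varphi\,O^T/\beta$. Thus $A\lesssim\mu O^T$. Using $uc>1\ge\mu$, $\varphi\ge\mu\beta$ and $\beta-1/2=u/2$, we bound the left side of \eqref{eq:flat} from below:
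\begin{align*}
uc\,O^T-A+\frac\varphi2
&\gtrsim(uc-\mu)\,\beta(\beta+\eps)+\frac{\mu\beta}{2}\\
&=u\beta\Bigl(c\beta-\frac\mu2\Bigr)+(uc-\mu)\beta\eps\\
&\ge u\beta+(uc-1)\beta\eps .
\end{align*}
The last step uses $c\beta\ge3/2$. Since $(uc-1)\beta\eps$ is a positive constant, this contradicts \eqref{eq:flat} for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:basic} gives the first property of Definition~\ref{def:nearly} with $C=2$, and the second one for inputs with $L<1/2$. For all other inputs, the second property follows from Main Lemmas~\ref{ml:1} and~\ref{ml:2}.
\end{proof}

The proof uses about $O^t$ only that $\max\{L^t,P_1^t\}\le O^t\le\OPT$. So the theorem remains true if the term $2P_{m+1}^t$ is deleted from the algorithm.

\end{document}
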